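\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\Pred}{\mathcal{P}}
\newcommand{\problem}{1 \,|\, ao\text{-}prec = A \dot{\vee} B \,|\, \sum w_j C_j}

\begin{document}

\title{A Simple $2\Delta$-Approximation for Scheduling Problems\\
Related to Min-Sum Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a single-machine scheduling problem with AND/OR-precedence constraints
that contains precedence-constrained min-sum set cover. If no job has more than
$\Delta$ OR-predecessors, a theorem of Happach and Schulz gives a
$2\Delta$-approximation for 0/1 processing times and a
$(2\Delta+\varepsilon)$-approximation in general, by randomized rounding of
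linear programs. We give a short elementary proof of this theorem, which also
removes the $\varepsilon$. The algorithm extends the round-robin rule of J\"ager
and Warode for AND-precedence constraints, and its analysis consists of three
inequalities. The same argument yields the known guarantee of 4 for all-but-one
min-sum set cover.
\end{abstract}

\noindent{\bfseries\sffamily MSC classes:} 90B35; 68W25

\section{Introduction}\label{sec:intro}

We study how to sequence jobs on one machine when some precedence constraints
are of AND-type and others are of OR-type. An instance consists of a set
$N = A \dot{\cup} B$ of $n$ jobs and an acyclic digraph
$G = (N, E_\wedge \dot{\cup} E_\vee)$ with
$E_\wedge \subseteq (A \times A) \cup (B \times B)$ and
$E_\vee \subseteq A \times B$. Job $j$ has a processing time $p_j \geq 0$ and a
weight $w_j \geq 0$, which after scaling are integers. We write $p(S)$ and
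$w(S)$ for their sums over $S \subseteq N$. If $(i,j) \in E_\wedge$, then $i$ is
an \emph{AND-predecessor} of $j$. The members of
$\Pred(j) := \{a \mid (a,j) \in E_\vee\}$ are the \emph{OR-predecessors} of $j$.

A schedule processes the jobs one at a time, without interruption, and $C_j$
denotes the time at which it completes $j$. It is \emph{feasible} if every job
$j$ starts only after all of its AND-predecessors have completed and, in case
$\Pred(j) \neq \emptyset$, after some member of $\Pred(j)$ has completed. We
seek a feasible schedule of minimum cost $\sum_j w_j C_j$. Following Happach and
Schulz~\cite{HS}, who introduced the problem, we call it $\problem$. Throughout,
$\Delta := \max\{1, \max_j \abs{\Pred(j)}\}$.

\paragraph*{Min-Sum Set Cover.}
In \emph{min-sum set cover} (MSSC), one orders the vertices of a hypergraph and
pays, for each hyperedge, the position of its first vertex. To obtain a
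scheduling instance, turn the vertices into jobs in $A$ of length 1 and weight
0, turn the hyperedges into jobs in $B$ of length 0 and weight 1, and let
$E_\vee$ be the incidence relation. Then $\Delta$ is the largest size of a
hyperedge. The greedy algorithm is a 4-approximation for MSSC, and any smaller
constant is NP-hard to achieve~\cite{FLT}. When AND-constraints among the
vertices are added, McClintock, Mestre and Wirth~\cite{MMW} obtain the ratio
$4\sqrt{\abs{A}}$. Szyfelbein and Dereniowski~\cite{SD} recently studied
partial-cover versions of that problem.

\paragraph*{The Approximation Guarantee.}
The main theorem of Happach and Schulz~\cite[Theorem~1]{HS} states that
$\problem$ has a $2\Delta$-approximation algorithm if all $p_j \in \{0,1\}$, and
a $(2\Delta+\varepsilon)$-approximation algorithm for every $\varepsilon > 0$ in
general. Both statements are contained in the following one.

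\begin{theorem}\label{thm:main}
For arbitrary processing times and weights, $\problem$ admits a deterministic
polynomial-time $2\Delta$-approximation algorithm. It performs
$\mathcal{O}(n^3)$ arithmetic operations.
\end{theorem}

Section~\ref{sec:main} proves Theorem~\ref{thm:main} without using any outside
result. In~\cite{HS}, $\Delta$ is measured after redundant OR-arcs have been
discarded. Theorem~\ref{thm:main} applies to every instance, and so in
particular to the reduced one.

\paragraph*{Generalized Min-Sum Set Cover.}
In the generalization of MSSC due to Azar, Gamzu and Yin~\cite{AGY}, a hyperedge
$b$ is charged the position of its $\kappa(b)$-th vertex. In scheduling terms, a
job $b$ with $\Pred(b) \neq \emptyset$ has a \emph{covering requirement}
$1 \leq \kappa(b) \leq \abs{\Pred(b)}$ and must wait for $\kappa(b)$ of its
OR-predecessors. Happach and Schulz~\cite[Theorem~2]{HS} gave a 4-approximation
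for \emph{all-but-one MSSC}, where $\kappa(b) = \max\{\abs{\Pred(b)}-1,1\}$. For
arbitrary requirements, Bansal et al.~\cite{BBFT} obtained the ratio 4.642, and
Sheng, Xu and Zhang~\cite{SXZ} recently reached 4 with a considerably more
involved LP rounding.

Let $\Delta_\kappa$ be the largest of the numbers $\abs{\Pred(b)}-\kappa(b)+1$,
or 1 if $E_\vee = \emptyset$. A parameter of this form is familiar from set
multicover~\cite{PSW}. In Section~\ref{sec:GMSSC}, we change one step in the
proof of Theorem~\ref{thm:main} and obtain the next result.

\begin{theorem}\label{thm:GMSSC}
With covering requirements, $\problem$ admits a deterministic polynomial-time
$2\Delta_\kappa$-approximation algorithm. In particular, all-but-one MSSC can be
approximated within a factor of 4.
\end{theorem}

\paragraph*{Related Work on Scheduling Problems.}
For AND-constraints alone, 2-approximations have long been known, both from
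linear programming~\cite{HSSW} and from network flows~\cite{CM,MQW}. The work
closest to ours is that of J\"ager and Warode~\cite{JW}, which builds
on~\cite{GGKS,LLMS}. In their algorithm, each waiting job hands its weight to
one available predecessor, and the available jobs share the machine in
proportion to the weights they have collected. The jobs are then sequenced in
the order in which they finish. J\"ager and Warode prove the ratio 2 by
induction on the number of jobs. For $E_\vee = \emptyset$, our algorithm is
theirs, up to tie-breaking and a change of time scale.

\paragraph*{Our Techniques.}
The only earlier proof of the Happach--Schulz theorem that we know of is the
original one. It solves a time-indexed LP, rounds it with two coupled families
of random $\alpha$-points, and derandomizes. It then repeats these steps with an
interval-indexed LP to handle general processing times.

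We instead regard $p_i$ as the price of job $i$, and let each unscheduled job
$j$ pay at rate $w_j$ toward the jobs that hold it up. At an OR-constraint, $j$
does not know which alternative an optimal schedule uses, so it pays toward all
of them. This costs a factor of $\Delta$, and is the idea behind the set cover
algorithm of Bar-Yehuda and Even~\cite{BE}. The factor of 2 comes from summing
over pairs of jobs, as in the classical analysis of round-robin for independent
jobs; see~\cite{MPT,KC}. The clock that governs the payments is analogous to
virtual time in fair queueing~\cite{PG}. What we add are the blocking sets of
Lemma~\ref{lem:blocking} and the lower bound~(\ref{ineq:lower}). They make the
pairwise argument work directly under precedence constraints, so that the
inductive comparison of schedules in~\cite{JW} is not needed either.

\section{Round-Robin for AND/OR-Precedence Constraints}\label{sec:main}

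We build the schedule from front to back. Let $U \subseteq N$ be the set of jobs
that are still unscheduled. A job $j \in U$ is \emph{available} if it may be
scheduled next. That is, it has no AND-predecessor in $U$, and $\Pred(j)$ is
empty or contains a job outside $U$.

\begin{lemma}\label{lem:blocking}
Given $U$, one can compute in time $\mathcal{O}(n^2)$ a \emph{blocking set}
$K(j)$ for each $j \in U$, consisting of at least one and at most $\Delta$
available jobs, such that every feasible schedule $C^*$ satisfies
$C^*_i \leq C^*_j$ for some $i \in K(j)$.
\end{lemma}

\begin{proof}
Go through the jobs $j \in U$ in a topological order of $G$.
\begin{enumerate}[(a)]
\item If $j$ is available, set $K(j) := \{j\}$.
\item If $j$ has an AND-predecessor in $U$, pick one, say $k$, and set
$K(j) := K(k)$.
\item Otherwise $\emptyset \neq \Pred(j) \subseteq U$, and we set
$K(j) := \bigcup_{a \in \Pred(j)} K(a)$.
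\end{enumerate}
A feasible schedule $C^*$ has $C^*_k \leq C^*_j$ in case~(b), and
$C^*_a \leq C^*_j$ for some $a \in \Pred(j)$ in case~(c). So, inductively,
$K(j)$ consists of available jobs and contains a job $i$ with
$C^*_i \leq C^*_j$. A job in $A$ falls under~(a), or under~(b) with $k \in A$,
so its blocking set is a singleton. Hence the union in~(c) has at most $\Delta$
elements, and thus so has every blocking set. Each job takes time
$\mathcal{O}(n)$.
\end{proof}

Algorithm~1 keeps an \emph{account} $y_i \leq p_i$ for every job $i$. It starts
with $U = N$ and $y = 0$, and repeats the following round while $w(U) > 0$.
\begin{quote}
Compute the blocking sets for $U$. Let every $j \in U$ pay at rate $w_j$ into
the account of \emph{each} job in $K(j)$. Stop as soon as a job $i$ that is
being paid at a positive rate has $y_i = p_i$. Append one such job to the
schedule, and delete it from $U$.
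\end{quote}
Explicitly, account $i$ grows at rate
$d_i := \sum_{j \in U :\, i \in K(j)} w_j$, the round has duration
$\min\{(p_i - y_i)/d_i \mid d_i > 0\}$, which may be zero, and a minimizer is
appended. Some $d_i$ is positive because $w(U) > 0$. Once $w(U) = 0$, the
remaining jobs are appended in a topological order of $G$. The payments serve
only to determine the order, in which the jobs are then processed without idle
time.

\begin{lemma}\label{lem:ratio}
Algorithm~1 returns a feasible schedule whose cost is at most $2\Delta$ times
the optimum.
\end{lemma}

\begin{proof}
Each round appends an available job, and each leftover job comes after all of
its predecessors. So the resulting schedule $C$ is feasible.

Let $C^*$ be an optimal schedule. For $k \in N$, let $T_k$ be the total duration
of the rounds that begin with $k \in U$. If the rounds are laid end to end, then
$k$ pays during the interval $[0,T_k]$.

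First, consider a job $j$ with $w_j > 0$. It is appended at the end of a round,
at moment $T_j$. The accounts of $j$ and of all earlier jobs are then full, so
together they hold exactly $C_j$. By that moment, each job $k$ has paid for a
duration of $\min\{T_j,T_k\}$, into at most $\Delta$ accounts at a time. Hence
\begin{equation}\label{ineq:upper}
C_j \;\leq\; \Delta \sum_{k \in N} w_k \min\{T_j,T_k\}.
\end{equation}

Next, for $j \in N$ let $S_j := \{k \in N \mid C^*_k \leq C^*_j\}$. By
Lemma~\ref{lem:blocking}, every blocking set of a job $k \in S_j$ meets $S_j$.
So $k$ pays at least $w_k T_k$ into the accounts of $S_j$. Since no account $i$
ever exceeds $p_i$,
\begin{equation}\label{ineq:lower}
\sum_{k \in S_j} w_k T_k \;\leq\; p(S_j) \;\leq\; C^*_j.
\end{equation}

Finally, the term $w_j w_k \min\{T_j,T_k\}$ is symmetric in $j$ and $k$, and
every pair of jobs has $k \in S_j$ or $j \in S_k$.
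Thus~(\ref{ineq:upper}) and~(\ref{ineq:lower}) give
\begin{equation}\label{ineq:sum}
\sum_{j \in N} w_j C_j
\;\leq\; \Delta \sum_{j \in N} \sum_{k \in N} w_j w_k \min\{T_j,T_k\}
\;\leq\; 2\Delta \sum_{j \in N} w_j \sum_{k \in S_j} w_k T_k
\;\leq\; 2\Delta \sum_{j \in N} w_j C^*_j,
\end{equation}
as required.
\end{proof}

Algorithm~1 has at most $n$ rounds, each with $\mathcal{O}(n^2)$ arithmetic
operations. A round that appends job $i$ multiplies a common denominator of the
accounts by the integer $d_i \leq w(N)$. This denominator therefore stays at
most $w(N)^n$, and since $0 \leq y \leq p$, all numbers have polynomial encoding
length. With Lemma~\ref{lem:ratio}, this completes the proof of
Theorem~\ref{thm:main}.

No sharper analysis of this algorithm can improve the factor.

\begin{lemma}\label{lem:tight}
For every fixed $\Delta \geq 1$, there are instances on which the ratio of
Algorithm~1 is arbitrarily close to $2\Delta$.
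\end{lemma}

\begin{proof}
Let $B$ consist of $m$ jobs, each with $\Delta$ OR-predecessors of its own, so
that $\abs{A} = \Delta m$. Let $E_\wedge = \emptyset$, and set $p_a = w_b = m$
and $w_a = p_b = 1$ for $a \in A$ and $b \in B$. In the first round, all
accounts of $A$ grow at rate $m+1$ and fill up simultaneously. As long as a job
of $A$ remains, it is paid at a positive rate, so the following rounds have
duration zero and the accounts of $B$ stay empty. Thus Algorithm~1 puts all of
$A$ before all of $B$, at a cost of at least $p(A)\,w(B) = \Delta m^4$.

Alternatively, schedule the jobs of $B$ one after another, each directly behind
one of its predecessors, and put the rest of $A$ last. Then $B$ contributes
$m \sum_{q=1}^m q(m+1) = \frac12 m^2(m+1)^2$, and $A$ contributes at most
$w(A)\,p(N) = \mathcal{O}(m^3)$. Now let $m \to \infty$.
\end{proof}

\section{Covering Requirements and All-But-One MSSC}\label{sec:GMSSC}

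With covering requirements, a job $j \in U$ is available if it has no
AND-predecessor in $U$, and $\Pred(j)$ is empty or has at least $\kappa(j)$
members outside $U$.

\begin{lemma}\label{lem:requirements}
With covering requirements, Lemma~\ref{lem:blocking} holds with $\Delta_\kappa$
in place of $\Delta$.
\end{lemma}

\begin{proof}
Only case~(c) changes. There, at most $\kappa(j)-1$ members of $\Pred(j)$ lie
outside $U$. So we can choose $Q \subseteq \Pred(j) \cap U$ with
$\abs{Q} = \abs{\Pred(j)} - \kappa(j) + 1 \leq \Delta_\kappa$, and we set
$K(j) := \bigcup_{a \in Q} K(a)$. Since
$\abs{\Pred(j) \setminus Q} < \kappa(j)$, every feasible schedule $C^*$ has
$C^*_a \leq C^*_j$ for some $a \in Q$. The sets $K(a)$ are singletons as before,
so $\abs{K(j)} \leq \Delta_\kappa$.
\end{proof}

Run Algorithm~1 with these blocking sets. The proof of Lemma~\ref{lem:ratio} and
the bound on the running time apply verbatim, with $\Delta_\kappa$ for $\Delta$.
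This gives the first part of Theorem~\ref{thm:GMSSC}.

An instance of all-but-one MSSC has $\Delta_\kappa \leq 2$. Every vertex
ordering yields a feasible schedule of the same cost, by inserting each
hyperedge job as early as possible. Conversely, the vertex ordering induced by a
feasible schedule costs no more than that schedule. The second part of
Theorem~\ref{thm:GMSSC} follows.

\section{Conclusion}

We have derived the guarantees of Happach and Schulz for $\problem$ and for
all-but-one MSSC from one deterministic round-robin rule, with no loss for
general processing times. The cost analysis sees the precedence constraints only
through the blocking sets. For example, AND-arcs from $A$ to $B$, which
\cite{HS} also allows in a closing remark, need no change to the proof, because
all predecessors of a job in $A$ still lie in $A$.

We have not treated the separate results of~\cite{HS} on release dates, on the
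greedy algorithm for $E_\wedge = \emptyset$, or on integrality gaps. With
release dates, their LP rounding gives the ratio $2\Delta+2+\varepsilon$, and we
do not know whether a payment argument can match it.

\begin{thebibliography}{99}

\bibitem{AGY}
Y.~Azar, I.~Gamzu and X.~Yin.
Multiple intents re-ranking.
In \emph{Proceedings of STOC}, 2009, pp.~669--678.

\bibitem{BBFT}
N.~Bansal, J.~Batra, M.~Farhadi and P.~Tetali.
Improved approximations for min sum vertex cover and generalized min sum set
cover.
In \emph{Proceedings of SODA}, 2021. arXiv:2007.09172.

\bibitem{BE}
R.~Bar-Yehuda and S.~Even.
A linear-time approximation algorithm for the weighted vertex cover problem.
\emph{Journal of Algorithms} 2 (1981), pp.~198--203.

\bibitem{CM}
C.~Chekuri and R.~Motwani.
Precedence constrained scheduling to minimize sum of weighted completion times
on a single machine.
\emph{Discrete Applied Mathematics} 98 (1999), pp.~29--38.

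\bibitem{FLT}
U.~Feige, L.~Lov\'asz and P.~Tetali.
Approximating min sum set cover.
\emph{Algorithmica} 40 (2004), pp.~219--234.

\bibitem{GGKS}
N.~Garg, A.~Gupta, A.~Kumar and S.~Singla.
Non-clairvoyant precedence constrained scheduling.
In \emph{Proceedings of ICALP}, 2019. arXiv:1905.02133.

\bibitem{HSSW}
L.~A.~Hall, A.~S.~Schulz, D.~B.~Shmoys and J.~Wein.
Scheduling to minimize average completion time: Off-line and on-line
approximation algorithms.
\emph{Mathematics of Operations Research} 22 (1997), pp.~513--544.

\bibitem{HS}
F.~Happach and A.~S.~Schulz.
Approximation algorithms and LP relaxations for scheduling problems related to
min-sum set cover. arXiv:2001.07011, 2020.
Journal version in \emph{Mathematics of Operations Research} 49 (2024),
pp.~578--598. Theorem numbers refer to the arXiv version.

\bibitem{JW}
S.~J\"ager and P.~Warode.
Simple approximation algorithms for minimizing the total weighted completion
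time of precedence-constrained jobs.
In \emph{Proceedings of SOSA}, 2024. arXiv:2309.12031.

\bibitem{KC}
J.-H.~Kim and K.-Y.~Chwa.
Non-clairvoyant scheduling for weighted flow time.
\emph{Information Processing Letters} 87 (2003), pp.~31--37.

\bibitem{LLMS}
A.~Lassota, A.~Lindermayr, N.~Megow and J.~Schl\"oter.
Minimalistic predictions to schedule jobs with online precedence constraints.
In \emph{Proceedings of ICML}, 2023. arXiv:2301.12863.

\bibitem{MQW}
F.~Margot, M.~Queyranne and Y.~Wang.
Decompositions, network flows, and a precedence constrained single-machine
scheduling problem.
\emph{Operations Research} 51 (2003), pp.~981--992.

\bibitem{MMW}
J.~McClintock, J.~Mestre and A.~Wirth.
Precedence-constrained min sum set cover.
In \emph{Proceedings of ISAAC}, 2017.

\bibitem{MPT}
R.~Motwani, S.~Phillips and E.~Torng.
Nonclairvoyant scheduling.
\emph{Theoretical Computer Science} 130 (1994), pp.~17--47.

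\bibitem{PG}
A.~K.~Parekh and R.~G.~Gallager.
A generalized processor sharing approach to flow control in integrated services
networks: The single-node case.
\emph{IEEE/ACM Transactions on Networking} 1 (1993), pp.~344--357.

\bibitem{PSW}
D.~Peleg, G.~Schechtman and A.~Wool.
Randomized approximation of bounded multicovering problems.
\emph{Algorithmica} 18 (1997), pp.~44--66.

\bibitem{SXZ}
X.~Sheng, C.~Xu and R.~Zhang.
A tight 4-approximation for generalized min-sum set cover via bidirectional
kernel rounding. arXiv:2612.46663.

\bibitem{SD}
M.~Szyfelbein and D.~Dereniowski.
Precedence-constrained decision trees and coverings. arXiv:2602.21312, 2026.

\end{thebibliography}

\end{document}
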